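\documentclass[a4paper,11pt]{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\poly}{\mathcal{P}}
\newcommand{\rel}{\mathcal{Q}}
\newcommand{\ext}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{On generalized connectivity inequalities:\\ facets, separation and complete descriptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The connected $k$-subpartition polytope $\poly(G,k)$ is spanned by the choices of $k$ disjoint connected vertex sets in a graph $G$. Moura, Yaman and Leus introduced generalized connectivity inequalities for this polytope, stated a sufficient condition for them to define facets, and separated them when the underlying vertex partition is given. We determine the dimension of the face of every such inequality, and so obtain a necessary and sufficient facet condition. It shows that the earlier condition, as stated, is neither necessary nor sufficient. We prove that facet recognition and unrestricted separation are both \NP-complete. We then identify a subfamily, given by tree decompositions, that can be separated with $|V(G)|-1$ minimum cut computations per class. This subfamily and nonnegativity describe $\poly(G,1)$ if and only if $G$ has no odd necklace, a structure that generalizes odd suns. Consequently, we obtain all single-class facets of $\poly(G,k)$ for AT-free, distance-hereditary and strongly chordal graphs.
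\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices and $m$ edges, not necessarily connected, and $[k]=\{1,\dots,k\}$. A set $X\subseteq V$ is \emph{connected} if it is empty or $G[X]$ is connected. We write $\chi^X$ for its incidence vector, and $x(X)=\sum_{v\in X}x_v$ for $x\in\R^V$. A \emph{connected $k$-subpartition} consists of $k$ disjoint connected sets $X_1,\dots,X_k$, called classes. It is encoded by the binary vector with $x_{v,c}=1$ exactly when $v\in X_c$, and $\poly(G,k)$ is the convex hull of these vectors. This polytope contains the origin and all unit vectors $e(v,c)$, so it has dimension $nk$. The polytope $\poly(G)=\poly(G,1)$ is the \emph{connected subgraph polytope}. Optimizing over it is the \textsc{Maximum Weight Connected Subgraph} problem.

Korte et al.~\cite{KLS} described $\poly(G)$ for trees by indegree inequalities. Wang et al.~\cite{WBB} determined when indegree and separator inequalities define facets, and proved that lifting indegree inequalities is \NP-hard. They also showed that, with the trivial bounds, the first family describes $\poly(G)$ exactly for forests, and the second exactly for graphs of stability number at most two. Rehfeldt et al.~\cite{RFK} gave a compact extended formulation for graphs of stability number at most three. For $k\ge2$, the polytope was studied by Camp\^elo et al.~\cite{Campelo} in connection with convex recoloring.

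Moura, Yaman and Leus~\cite{MYL} unified indegree and separator inequalities as follows. Take a partition $\W=\{W_1,\dots,W_\ell\}$ of $V$, a set $S=\{s_1,\dots,s_\ell\}$ with $s_i\in W_i$, and an orientation $\vec E$ of the edges that join different parts. Let $\hat d(v)$ count the parts from which an arc enters $v$. The \emph{generalized connectivity inequality} for a class $c\in[k]$ is
\begin{equation}\label{gci}
\sum_{v\in S}x_{v,c}-\sum_{v\in V}\hat d(v)\,x_{v,c}\le 1 .
\end{equation}
Their facet theorem for this family \cite[Theorem~4]{MYL} states a sufficient condition in terms of ``conforming hangers''. They also separate \eqref{gci} in polynomial time when $\W$ is given \cite[Theorem~5]{MYL}, and list the single-class facets of $\poly(G,k)$ when $G$ is a tree \cite[Theorem~3]{MYL}. All our references to that paper concern its arXiv version.

\subsection*{Contributions}

In Section~\ref{sec:facets} we compute the dimension of the face induced by \eqref{gci}, for all graphs and all $k$ (Theorem~\ref{thm:facet}). The face is a facet if and only if every vertex is the root of a subtree with prescribed numbers of children and, when $k\ge 2$, at least two coefficients are positive. This both corrects and strengthens \cite[Theorem~4]{MYL}. Testing the condition is \NP-complete, but fixed-parameter tractable in the number of positive coefficients (Theorem~\ref{thm:recognition}).

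Section~\ref{sec:separation} treats separation when no partition is given. The problem is \NP-complete (Theorem~\ref{thm:hard}), although a compact linear system implies all inequalities~\eqref{gci}. We introduce \emph{tree inequalities}, which up to domination form a subfamily of \eqref{gci}, and separate them with $n-1$ minimum cut computations (Theorem~\ref{thm:phi}).

In Section~\ref{sec:complete} we characterize the graphs for which tree inequalities and nonnegativity describe $\poly(G)$ (Theorem~\ref{thm:complete}). On these graphs, every single-class facet of $\poly(G,k)$ other than nonnegativity is of the form \eqref{gci}. The class contains the forests and the graphs of stability number at most two. It also contains all AT-free graphs (hence all interval graphs, permutation graphs and cographs), all distance-hereditary graphs and all strongly chordal graphs. Section~\ref{sec:further} lists what remains open.

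\section{Facets from generalized connectivity inequalities}\label{sec:facets}

An inequality involving one class only is valid for $\poly(G,k)$ if and only if it is valid for $\poly(G)$. We therefore omit the class index whenever it plays no role.

\subsection{A necessary and sufficient condition}

It is convenient to work with a larger family. A \emph{rooted cover} of $G$ is a finite family of pairs $(U_i,s_i)$ with $s_i\in U_i\subseteq V$ such that every vertex and every edge of $G$ is contained in some $U_i$. Its inequality is
\begin{equation}\label{cover}
\pi x:=x(V)-\sum_i x(U_i\setminus\{s_i\})\le 1 .
\end{equation}
All coefficients are integers with $\pi_v\le 1$. To obtain \eqref{gci}, let $U_i$ consist of $W_i$ and the heads of the arcs leaving $W_i$; each vertex $v$ then lies in exactly $1+\hat d(v)$ of these sets.

A connected set $X$ is \emph{tight} if $\pi(X)=1$. A \emph{suspension} of a vertex $v$ is a subtree of $G$, rooted at $v$ and not necessarily induced, in which every vertex $u$ has exactly $1-\pi_u$ children. For \eqref{gci}, this means $\hat d(u)$ children if $u\in S$, and $\hat d(u)+1$ children otherwise.

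\begin{lemma}\label{lem:tight}
Inequality \eqref{cover} is valid for $\poly(G)$. Moreover, if $X$ is tight, then
\begin{enumerate}[(i)]
\item $|X\cap U_i\cap U_j|\le 1$ for all $i\ne j$; and
\item every vertex of $X$ has a suspension.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $X\neq\emptyset$ be connected and let $R$ be a spanning tree of $G[X]$. Partition its edges into sets $R_i$ so that each edge of $R_i$ is contained in $U_i$. As $R_i$ is a forest on $X\cap U_i$, we have $|R_i|\le|(X\cap U_i)\setminus\{s_i\}|$. Equality requires that either $X\cap U_i=\emptyset$, or $s_i\in X$ and $R_i$ is a spanning tree on $X\cap U_i$. Summing over $i$ gives $|X|-1\le |X|-\pi(X)$, which proves validity.

If $X$ is tight, equality holds for every $i$. Two vertices of $X\cap U_i\cap U_j$ would then be joined by two edge-disjoint paths in $R$, which proves (i). Now orient each $R_i$ toward $s_i$. A vertex $u\in X$ gets one outgoing arc for each $i$ with $u\in U_i\setminus\{s_i\}$, so its outdegree is $1-\pi_u$. Since $R$ is a tree, the vertices reachable from any $v\in X$ span an arborescence rooted at $v$ with the same outdegrees. This is a suspension of $v$.
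\end{proof}

Let $V_0$ be the set of vertices that have a suspension, and let $V_+=\{v\in V:\pi_v=1\}$. For \eqref{gci}, $V_+=\{v\in S:\hat d(v)=0\}$.

\begin{theorem}\label{thm:facet}
Let $F$ be the face of $\poly(G,k)$ induced by \eqref{gci}, or more generally by \eqref{cover} written for a class $c$. Then
\[
\dim F=|V_0|-1+(k-1)\cdot
\begin{cases}
n&\text{if }|V_+|\ge2,\\
n-1&\text{if }|V_+|=1,\\
0&\text{if }V_+=\emptyset .
\end{cases}
\]
In particular, $F$ is a facet if and only if every vertex has a suspension and, when $k\ge2$, $|V_+|\ge 2$.
\end{theorem}
\begin{proof}
Let $L$ be the linear span of $F$. Since $F$ lies in a hyperplane that misses the origin, $\dim F=\dim L-1$. We show that each coordinate either vanishes on $F$ or has its unit vector in $L$.

The vertex set of a suspension $R$ is tight, because $\pi(V(R))=|V(R)|-|E(R)|=1$. Deleting its root $v$ leaves suspensions of the children of $v$. Subtracting their incidence vectors from that of $R$ gives $e(v,c)\in L$ for every $v\in V_0$. If $v\notin V_0$, then $x_{v,c}=0$ on $F$ by Lemma~\ref{lem:tight}(ii).

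Now let $b\ne c$ and $v\in V$. If there is a vertex $s\in V_+\setminus\{v\}$, then $e(s,c)$ and $e(s,c)+e(v,b)$ lie in $F$, so $e(v,b)\in L$. Otherwise every tight set contains $v$, since it must meet $V_+$, and so $x_{v,b}=0$ on $F$. Counting the unit vectors in $L$ gives the formula.
\end{proof}

\subsection{Comparison with conforming hangers}

We recall the condition of \cite{MYL}. A \emph{hanger} of $v$ is a maximal subdigraph $H_v$ of $(V,\vec E)$ in which every vertex $u$ reaches $v$ and has indegree $\hat d(u)$. Let $\W_v$ be the set of parts that meet $H_v$. A collection $\{H_v\}_{v\in V}$ is \emph{conforming} if
\begin{enumerate}[label=(C\arabic*)]
\item each $H_v$ is an in-arborescence with at most one vertex in each part;
\item $H_u\subseteq H_v$ whenever $u\in V(H_v)$; and
\item each $v\in W_i$ is joined to $s_i$ by a path in $G[W_i]$ on which any two distinct vertices $u,u'$ satisfy $\W_u\cap\W_{u'}=\{W_i\}$.
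\end{enumerate}
According to \cite[Theorem~4]{MYL}, inequality \eqref{gci} defines a facet if a conforming collection exists and, when $k\ge 2$, $|V_+|\ge2$.

\begin{example}[The condition is not sufficient]
Take the parts $\{s,p,a\}$, $\{t\}$ and $\{v\}$, with $S=\{s,t,v\}$. The edges inside the first part are $sp$ and $pa$, and the arcs are $(t,p)$, $(t,v)$ and $(a,v)$. The hanger $H_p$ is the arc $(t,p)$, the hanger $H_v$ consists of $(t,v)$ and $(a,v)$, and the other hangers are single vertices. Conditions (C1) and (C2) hold, and the subpaths of $a,p,s$ verify (C3). Also $V_+=\{s,t\}$. However, the inequality is $x_s+x_t-x_p-x_v\le1$. It is the sum of the valid inequalities $x_s+x_t-x_p\le 1$ and $-x_v\le0$, so it is not facet-defining. Here $v$ has no suspension.
\end{example}

\begin{example}[The condition is not necessary]
Take a part $\{s_1,a,a'\}$ with edges $s_1a$ and $s_1a'$ and with $s_1\in S$, and singleton parts $s_2,s_3,v,w,w'$. The arcs are
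\[(s_2,a),\ (s_3,a'),\ (a,v),\ (a',v),\ (v,w),\ (s_2,w),\ (v,w'),\ (s_3,w').\]
The inequality is $x_{s_1}+x_{s_2}+x_{s_3}-x_a-x_{a'}-x_w-x_{w'}\le1$. In a suspension of $w$, let $w$ have children $s_2$ and $v$, let $v$ have child $a'$, and let $a'$ have children $s_1$ and $s_3$. There is a symmetric suspension of $w'$. These two trees cover $V$, so the inequality defines a facet for every $k$. On the other hand, (C1) forces $H_w$ to enter $v$ through $(a',v)$ and $H_{w'}$ to enter $v$ through $(a,v)$. No choice of $H_v$ then satisfies (C2).
\end{example}

\subsection{Recognizing facets}

The next result shows that Theorem~\ref{thm:facet} cannot be replaced by a polynomially testable condition unless $\textsf{P}=\NP$.

\begin{theorem}\label{thm:recognition}
Fix $k\ge1$. Given $(G,\W,S,\vec E)$, deciding whether \eqref{gci} defines a facet of $\poly(G,k)$ is \NP-complete, even if $G$ is connected and bipartite. The problem can be solved in $3^{|V_+|}n^{\bigO(1)}$ time.
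\end{theorem}
\begin{proof}
By Theorem~\ref{thm:facet}, a list of $n$ suspensions is a certificate. For hardness we reduce from \textsc{3-Dimensional Matching}~\cite{GJ}. Let $A,B,B'$ be disjoint sets of size $q$, and let $M\subseteq A\times B\times B'$ be a set of triples in which every element occurs.

The vertices of $G$ are the elements, the triples, a vertex $z$, and a vertex $s_a$ for each $a\in A$. Join $z$ to all of $A$, and join each triple $t=(a,b,b')$ to $a$, $s_a$, $b$ and $b'$. This graph is connected and bipartite. For each $a\in A$, one part consists of $a$, $s_a$ and the triples containing $a$, with $s_a\in S$. All other parts are singletons. The arcs are $(a,z)$, $(b,t)$ and $(b',t)$. Thus $\pi_z=1-q$, $\pi_a=0$ for $a\in A$, $\pi_t=-2$ for $t\in M$, and all other coefficients equal one. In particular $|V_+|\ge 2$.

A triple $t=(a,b,b')$ has the suspension with leaves $s_a,b,b'$, and adding $a$ above it gives a suspension of $a$. So every vertex other than $z$ has a suspension. In a suspension of $z$, every $a\in A$ is a child of $z$ and has exactly one child. This child is a triple $(a,b,b')$, and its children must be $s_a$, $b$ and $b'$. The result is a tree if and only if the chosen triples are disjoint. Hence \eqref{gci} defines a facet if and only if $M$ contains a perfect matching.

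For the algorithm, give each vertex $u$ the cost $\max\{0,-\pi_u\}$. A vertex $v$ lies in a tight set if and only if, for some $Y\subseteq V_+$, a connected set of cost at most $|Y|-1$ contains $Y\cup\{v\}$. The Dreyfus--Wagner recursion~\cite{DW}, with vertex costs, computes these minimum costs for all pairs $(Y,v)$ within the stated time.
\end{proof}

\section{Separation without a fixed partition}\label{sec:separation}

\subsection{The whole family}

In \textsc{3-Terminal Cut} we are given a connected graph $H$, terminals $t_1,t_2,t_3$ and a positive integer $K\le|E(H)|$. We ask for a map $\varphi\colon V(H)\to[3]$ with $\varphi(t_i)=i$ under which at most $K$ edges have ends of different colors. This problem is \NP-complete~\cite{DJPSY}. Multiway cuts were used in a similar way for partition inequalities in network design~\cite{GMS} and for the multiway inequalities of~\cite{MYL}.

\begin{theorem}\label{thm:hard}
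Deciding whether a rational point $x\in[0,1]^V$ violates some inequality \eqref{gci} is \NP-complete, even if $G$ is connected and bipartite.
\end{theorem}
\begin{proof}
Membership in \NP{} is clear. Given an instance of \textsc{3-Terminal Cut}, subdivide each edge $e$ of $H$ by a vertex, also called $e$. Then replace each non-terminal vertex of $H$ by $K+1$ pairwise non-adjacent copies with the same neighbors. Call the result $G$, and regard a terminal as its own only copy. Set $x_v=1/2$ on the terminals and $x_v=\varepsilon=1/(2K+2)$ elsewhere.

Suppose that $\varphi$ exists. Put the copies of $u$ in $W_{\varphi(u)}$, and put each $e$ in the part of one of its ends. Orient the edges between parts toward the subdivision vertices, and let $S=\{t_1,t_2,t_3\}$. The left-hand side of \eqref{gci} is then at least $3/2-K\varepsilon>1$.

Conversely, choose a violated inequality with as few parts as possible. It has at least three parts, since $x\le1/2$. Suppose that some $s_i$ is not a terminal. As $G$ is connected, there is an arc between $W_i$ and some $W_j$. Merge these two parts, remove $s_i$ from $S$, and keep the directions of the remaining arcs. Then $x(S)$ drops by $\varepsilon$, no value of $\hat d$ increases, and $\hat d$ drops by one at the head of that arc. The new inequality is still violated, a contradiction.

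Hence we may assume $s_i=t_i$ for $i\in[3]$ and $\ell=3$, so $\sum_v\hat d(v)x_v<1/2$. It follows that $\hat d$ vanishes on the terminals and is positive on at most $K$ vertices. Every $u\in V(H)$ therefore has a copy $u'$ with $\hat d(u')=0$. Let $\varphi(u)$ be the index of the part of $u'$. If $e=uv$ and $\varphi(u)\ne\varphi(v)$, then one of the edges $u'e$, $v'e$ joins different parts and must point to $e$. Thus $\hat d(e)\ge1$, and there are at most $K$ such edges.
\end{proof}

This hardness does not prevent optimization over a stronger relaxation. We use the subtour constraints with vertex variables (see Goemans~\cite{Goemans} and Rehfeldt et al.~\cite{RFK}), written compactly as in Martin~\cite{Martin}. Let $\ext(G)$ be the set of all $x\ge0$ for which there are $y,z\ge0$ satisfying $y(E)\ge x(V)-1$ and, for every $s\in V$,
\[
z^s_{uv}+z^s_{vu}=y_{uv}\quad(uv\in E),\qquad
\sum_{v\in N(u)}z^s_{uv}\le x_u\quad(u\ne s),\qquad
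\sum_{v\in N(s)}z^s_{sv}=0 .
\]
This system has $\bigO(n(n+m))$ variables and constraints.

\begin{proposition}\label{prop:compact}
We have $\poly(G)\subseteq\ext(G)$, and every inequality \eqref{cover} is valid for $\ext(G)$.
\end{proposition}
\begin{proof}
Clearly $0\in\ext(G)$. For a nonempty connected set $X$, let $y$ encode a spanning tree of $G[X]$. Let $z^s$ encode its orientation toward $s$ if $s\in X$, and toward any of its vertices otherwise. This shows $\chi^X\in\ext(G)$. For the second claim, the constraints for $s=s_i$ give $y(E(G[U_i]))\le x(U_i\setminus\{s_i\})$. Summing over $i$ yields $x(V)-1\le y(E)\le\sum_ix(U_i\setminus\{s_i\})$.
\end{proof}

\subsection{Tree inequalities}

A \emph{tree decomposition} of $G$ is a tree $T$ with a bag $U_i\subseteq V$ at each node $i$, such that every edge of $G$ lies in a bag and the bags containing any given vertex form a nonempty subtree. The \emph{adhesion set} of an edge $e=ij$ of $T$ is $Z_e=U_i\cap U_j$. It meets every path of $G$ from a bag on one side of $e$ to a bag on the other side.

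Choosing a root $s_i\in U_i$ in every bag gives a rooted cover. Each vertex lies in one more bag than adhesion sets, so \eqref{cover} becomes the \emph{tree inequality}
\begin{equation}\label{tree}
\sum_{i\in V(T)}x_{s_i}-\sum_{e\in E(T)}x(Z_e)\le1 .
\end{equation}

\begin{proposition}\label{prop:dominated}
For every tree inequality there is an inequality \eqref{gci} whose coefficients are at least as large.
\end{proposition}
\begin{proof}
If $s_i$ lies in a second bag, then $s_i\in Z_{ij}$ for some neighbor $j$ of $i$. Merging these two bags and keeping the root $s_j$ adds $x(Z_{ij}\setminus\{s_i\})$ to the left-hand side. So we may assume that every root lies in one bag only.

Fix a node $r$ of $T$. Put $v$ in $W_i$ if $i$ is the node nearest to $r$ whose bag contains $v$. Then $s_i\in W_i\subseteq U_i$. Consider an edge $uv$ with $u\in W_i$, $v\in W_j$ and $i\neq j$, and a bag $U_h$ containing it. Both $i$ and $j$ lie on the path from $h$ to $r$, say with $i$ first. Then $v\in U_i$, and we orient the edge from $u$ to $v$. The rooted cover of the resulting inequality \eqref{gci} has the same roots, and its sets are contained in the corresponding bags. The claim follows from \eqref{cover}.
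\end{proof}

Fix $x\in\R^V_{\ge0}$. A \emph{$u,v$-cut} is a vertex set, possibly containing $u$ or $v$, that meets every $u,v$-path. Let $\lambda(u,v)$ be the minimum of $x(Z)$ over all $u,v$-cuts $Z$. Thus $\lambda(u,v)\le\min\{x_u,x_v\}$ and $\lambda(v,v)=x_v$. Every $u,w$-cut is a $u,v$-cut or a $v,w$-cut, so
\begin{equation}\label{ultra}
\lambda(u,w)\ge\min\{\lambda(u,v),\lambda(v,w)\}.
\end{equation}
For $\tau>0$, the condition $\lambda(u,v)\ge\tau$ therefore defines an equivalence relation on $V_\tau=\{v:x_v\ge\tau\}$. Let $\nu(\tau)$ be its number of equivalence classes, and define
\[\Phi_G(x)=\int_0^\infty\nu(\tau)\,d\tau .\]

Call a tree decomposition with roots \emph{exact} if its roots are distinct and $x(Z_{ij})=\lambda(s_i,s_j)$ for all $ij\in E(T)$. The next lemma adapts the construction of Gomory and Hu~\cite{GH} to tree decompositions. For vertex capacities, see also Granot and Hassin~\cite{GrH}.

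\begin{lemma}\label{lem:gh}
Every exact decomposition can be extended to an exact decomposition with $n$ nodes that retains all its adhesion sets. Each new node requires one minimum cut computation.
\end{lemma}
\begin{proof}
A \emph{separation} is a pair $(A,B)$ with $A\cup B=V$ and no edge between $A\setminus B$ and $B\setminus A$. Its order is $\ord(A,B)=x(A\cap B)$, and it is a \emph{$u,v$-separation} if $u\in A$ and $v\in B$. The minimum order of a $u,v$-separation is $\lambda(u,v)$. If $(A,B)$ and $(C,D)$ are separations, then so are $(A\cup C,B\cap D)$ and $(A\cap C,B\cup D)$, and counting each vertex gives
\begin{equation}\label{modular}
\ord(A\cup C,B\cap D)+\ord(A\cap C,B\cup D)=\ord(A,B)+\ord(C,D).
\end{equation}

Let $v$ be a vertex that is not yet a root, and let $U_i$ be a bag containing it. For each neighbor $j$ of $i$, let $C_j$ be the union of the bags on the side of $ij$ containing $j$, and let $D_j$ be the union of the other bags. Then $(C_j,D_j)$ is a minimum $s_j,s_i$-separation. Moreover, $U_i\subseteq D_j$, and $C_h\subseteq D_j$ for every other neighbor $h$ of $i$.

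Compute a minimum $s_i,v$-separation $(A,B)$ and process the neighbors $j$ in turn. If $s_j\in A$, replace $(A,B)$ by $(A\cup C_j,B\cap D_j)$, which is again an $s_i,v$-separation. It is minimum by \eqref{modular}, because $(A\cap C_j,B\cup D_j)$ is an $s_j,s_i$-separation. If $s_j\notin A$, replace $(A,B)$ by $(A\cap D_j,B\cup C_j)$, which is minimum by the symmetric argument. Since $C_h\subseteq D_j$, these steps preserve any earlier inclusion $C_h\subseteq A$ or $C_h\subseteq B$. At the end, each $C_j$ is contained in $A$ or in $B$.

Replace $i$ by two adjacent nodes, one with bag $U_i\cap A$ and root $s_i$, and one with bag $U_i\cap B$ and root $v$. Attach $j$ to the first if $C_j\subseteq A$, and to the second otherwise. As $Z_{ij}\subseteq C_j$, this is a tree decomposition in which the old adhesion sets are unchanged. The new adhesion set is an $s_i,v$-cut contained in $A\cap B$, so it is minimum.

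Finally, suppose that $j$ is attached to the node with root $v$. Then $Z_{ij}$ is an $s_j,v$-cut. Also $s_j\in B$, so $\lambda(s_i,v)\ge\lambda(s_i,s_j)$. By \eqref{ultra}, $\lambda(s_j,v)\ge\lambda(s_i,s_j)=x(Z_{ij})$. Hence the new decomposition is exact, and we repeat until every vertex is a root.
\end{proof}

\begin{theorem}\label{thm:phi}
For $x\ge0$, the maximum left-hand side of a tree inequality is $\Phi_G(x)$, and every exact decomposition with $n$ nodes attains it. Hence tree inequalities can be separated in polynomial time, with $n-1$ minimum cut computations.
\end{theorem}
\begin{proof}
Consider any tree inequality. Let $T_\tau$ be the spanning forest of $T$ formed by the edges $e$ with $x(Z_e)\ge\tau$. Call a node $i$ \emph{heavy} if $x_{s_i}\ge\tau$, and let $h(\tau)$ be the number of heavy nodes. The left-hand side of \eqref{tree} equals $\int_0^\infty(h(\tau)-|E(T_\tau)|)\,d\tau$.

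At least $h(\tau)-|E(T_\tau)|$ components of $T_\tau$ contain a heavy node. Roots in different components are separated by an adhesion set of weight less than $\tau$, so they are inequivalent. Thus $h(\tau)-|E(T_\tau)|\le\nu(\tau)$.

In an exact decomposition with $n$ nodes, the roots of the heavy nodes form $V_\tau$, and each edge of $T_\tau$ joins two heavy nodes with equivalent roots. So $h(\tau)-|E(T_\tau)|$ counts the parts of a refinement of the equivalence classes, and is at least $\nu(\tau)$. To find such a decomposition, apply Lemma~\ref{lem:gh} to the single bag $V$.
\end{proof}

\section{Complete descriptions}\label{sec:complete}

Let $\rel(G)$ be the set of all $x\ge0$ that satisfy every tree inequality. By Lemma~\ref{lem:tight} and Theorem~\ref{thm:phi},
\[\poly(G)\subseteq\rel(G)=\{x\ge0:\Phi_G(x)\le1\}.\]
Decompositions with $n$ nodes suffice, and a single bag gives $x_v\le1$. Hence $\rel(G)$ is a rational polytope.

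A \emph{necklace} of length $q\ge3$ consists of distinct vertices $v_1,\dots,v_q$, the \emph{joints}, and disjoint nonempty connected sets $B_1,\dots,B_q\subseteq V\setminus\{v_1,\dots,v_q\}$, the \emph{beads}, such that
\begin{enumerate}[label=(N\arabic*)]
\item no edge joins two different beads; and
\item the joints with a neighbor in $B_i$ are exactly $v_i$ and $v_{i+1}$ (indices modulo $q$).
\end{enumerate}
Edges between joints are unrestricted. The necklace is \emph{odd} if $q$ is odd. We write $R_i$ for the set of vertices of the necklace outside $B_i\cup\{v_i,v_{i+1}\}$. This set is connected, has no neighbor in $B_i$, and contains neighbors of both $v_i$ and $v_{i+1}$.

\begin{theorem}\label{thm:complete}
The equality $\poly(G)=\rel(G)$ holds if and only if $G$ has no odd necklace.
\end{theorem}

We first prove sufficiency for chordal graphs, using balanced matrices. We then reduce the general case to the chordal one by turning minimal separators into cliques. This operation is standard in the theory of minimal triangulations~\cite{PS}.

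\subsection{Minimal separators and balanced matrices}

A component of $G-Y$ is \emph{full} if every vertex of $Y$ has a neighbor in it. The set $Y$ is a \emph{minimal separator} if $G-Y$ has at least two full components. We write $G_Y$ for the graph obtained from $G$ by making $Y$ a clique. We use two classical facts (see~\cite{BP}). First, a graph is chordal if and only if all its minimal separators are cliques. Second, a chordal graph has a \emph{clique tree}, that is, a tree decomposition whose bags are its maximal cliques, each occurring once.

\begin{lemma}\label{lem:saturate}
If $G$ has no odd necklace and $Y$ is a minimal separator of $G$, then $G_Y$ has no odd necklace.
\end{lemma}
\begin{proof}
Consider a necklace of $G_Y$. If no bead meets $Y$, it is a necklace of $G$. Otherwise, say $B_1$ meets $Y$. As $Y$ is a clique of $G_Y$, the set $R_1$ avoids $Y$, and so it lies in one component of $G-Y$. Let $D$ be a full component different from that one. Then $D$ is disjoint from $R_1$ and has no neighbor in $R_1$. In particular, $v_1,v_2\notin D$.

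Every component of $G[B_1]$ meets $Y$, so $B_1\cup D$ is connected in $G$. Each of $v_1,v_2$ either has a neighbor in $B_1$ in the graph $G$, or lies in $Y$ and so has a neighbor in $D$. Replacing $B_1$ by $B_1\cup D$ thus gives a necklace of $G$ of the same length.
\end{proof}

A binary matrix is \emph{balanced} if no submatrix is the edge-vertex incidence matrix of an odd cycle. Berge~\cite{Berge} proved that, for a balanced matrix $A$, all vertices of $\{y\ge0:Ay=\mathbf 1\}$ are integral (see also~\cite{FHO}). Deleting rows and adding unit rows preserve balancedness. Applying the theorem to the constraints that are tight at a vertex, we see that
\begin{equation}\label{mixed}
\{y: 0\le y\le\mathbf 1,\ A_1y\ge\mathbf 1,\ A_2y\le\mathbf 1\}
\end{equation}
is an integral polytope whenever $A_1$ and $A_2$ consist of rows of the same balanced matrix.

The next lemma is related to a theorem of Lehel and Tuza~\cite{LT}, who characterized the chordal graphs with a balanced clique matrix by excluding odd suns.

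\begin{lemma}\label{lem:balanced}
Let $G$ have no odd necklace. The matrix whose rows are the incidence vectors of those minimal separators of $G$ that are cliques is balanced.
\end{lemma}
\begin{proof}
Otherwise there are an odd $q\ge3$, vertices $v_1,\dots,v_q$, and such separators $Z_1,\dots,Z_q$ with $Z_i\cap\{v_1,\dots,v_q\}=\{v_i,v_{i+1}\}$. Since the $Z_i$ are cliques, $v_1\dots v_q$ is a cycle. Its vertices outside $Z_i$ therefore lie in one component $C_i$ of $G-Z_i$. Let $B_i\ne C_i$ be a full component of $G-Z_i$.

For $j\ne i$, the clique $Z_j$ meets $C_i$ and hence avoids $B_i$. So $B_i$ is a component of $G-(Z_1\cup\dots\cup Z_q)$ with neighborhood $Z_i$. These components are distinct, because their neighborhoods are. Together with $v_1,\dots,v_q$ they form an odd necklace, a contradiction.
\end{proof}

\begin{lemma}\label{lem:chordal}
Let $G$ be a chordal graph with no odd necklace. Every rational $x\in\rel(G)$ with positive entries belongs to $\poly(G)$.
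\end{lemma}
\begin{proof}
Take a clique tree $T$ with bags $K_i$. For $e=ij$, the nonempty sets $K_i\setminus Z_e$ and $K_j\setminus Z_e$ lie in different full components of $G-Z_e$. By Lemma~\ref{lem:balanced}, the adhesion sets form a balanced matrix. We divide $T$ into subtrees, decompose $x$ on each of them, and glue the decompositions.

\emph{Dividing the tree.} As before, let $T_\tau$ be the spanning forest of the edges $e$ with $x(Z_e)\ge\tau$. Let $t_i$ be the largest $\tau$ such that some bag in the component of $i$ in $T_\tau$ meets $V_\tau$. Then $t_i\ge x_v>0$ for all $v\in K_i$, and
\begin{equation}\label{levels}
t_j\ge\min\{t_i,x(Z_{ij})\}\quad\text{for adjacent nodes }i,j.
\end{equation}
Call an edge $ij$ \emph{thin} if $x(Z_{ij})\le\min\{t_i,t_j\}$. By \eqref{levels}, every other edge satisfies $t_i=t_j<x(Z_{ij})$. Deleting the thin edges divides $T$ into subtrees, which we call \emph{plateaus}. For a plateau $p$, let $t_p$ be the common value of $t_i$ on its nodes, and let $U_p$ be the union of its bags. We claim that
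\begin{equation}\label{count}
\sum_pt_p-\sum_{e\text{ thin}}x(Z_e)\le\Phi_G(x)\le1 .
\end{equation}

Fix $\tau>0$. The plateaus with $t_p\ge\tau$ and the thin edges with $x(Z_e)\ge\tau$ form a forest, and the left-hand side of \eqref{count} is the integral over $\tau$ of its number of components. By \eqref{levels}, each of these components, viewed in $T$, is a whole component of $T_\tau$. By the definition of $t_i$, one of its bags contains a vertex of $V_\tau$. Vertices chosen in this way from different components are separated by a cut of weight less than $\tau$. So there are at most $\nu(\tau)$ components, and \eqref{count} follows.

\emph{Decomposing on a plateau.} Let $y$ be the restriction of $x/t_p$ to $U_p$. Then $0\le y\le\mathbf1$, we have $y(Z_e)\ge1$ for the edges $e$ inside $p$, and $y(Z_e)\le1$ for the thin edges $e$ incident with $p$. By the integrality of \eqref{mixed}, $y$ is a rational convex combination of incidence vectors of sets $X\subseteq U_p$ that satisfy the same constraints. Each such $X$ is connected, since the sets $X\cap K_i$ are cliques and those at adjacent nodes of $p$ intersect.

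Clearing denominators, we find a positive integer $M$ and, for each plateau $p$, a multiset $\mathcal X_p$ of $Mt_p$ connected subsets of $U_p$ with two properties. Each $v\in U_p$ lies in exactly $Mx_v$ members of $\mathcal X_p$. Each member contains at most one vertex of $Z_e$ for every thin edge $e$ incident with $p$.

\emph{Gluing.} For each thin edge $e$ between plateaus $p$ and $p'$, and each $v\in Z_e$, link the members of $\mathcal X_p$ containing $v$ bijectively to the members of $\mathcal X_{p'}$ containing $v$. Every member is linked at most once across each thin edge. A path or cycle of links thus projects to a walk that never backtracks in the tree of plateaus. Hence the links form a forest, and each of its components has at most one member from each plateau. The number of components is $M\sum_pt_p-M\sum_{e\text{ thin}}x(Z_e)$, which is at most $M$ by \eqref{count}.

Linked members intersect, so the union of the members in a component is connected. Fix a vertex $v$ and a plateau $p$ with $v\in U_p$. The bags containing $v$ form a subtree, so every member containing $v$ is in the same component as a member of $\mathcal X_p$ containing $v$. Therefore exactly $Mx_v$ of the unions contain $v$. We have written $Mx$ as a sum of at most $M$ incidence vectors of connected sets. As $0\in\poly(G)$, it follows that $x\in\poly(G)$.
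\end{proof}

\subsection{From chordal graphs to all graphs}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Suppose that $G$ has a necklace of odd length $q$. Let $x$ equal $1$ on the beads, $1/2$ on the joints and $0$ elsewhere. The necklace is connected, and it stays connected after any one joint is deleted. Thus $\nu(\tau)=1$ for $0<\tau\le1$, and $x\in\rel(G)$. If $x$ were a convex combination of connected sets, each of them would lie in the necklace and contain all beads. Each would then contain $v_i$ or $v_{i+1}$ for every $i$, and so at least $(q+1)/2$ joints. But the joints have total weight $q/2$. Hence $x\notin\poly(G)$.

For the converse, suppose that some graph $G$ with no odd necklace has $\rel(G)\ne\poly(G)$. Choose $G$ with the fewest vertices and, subject to that, the most edges. Let $x$ be a vertex of $\rel(G)$ outside $\poly(G)$. Since $x\neq 0$, some tree inequality is tight at $x$, and $\Phi_G(x)=1$.

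All entries of $x$ are positive. Indeed, suppose $x_v=0$. Adding $v$ to every bag turns a tree decomposition of $G-v$ into one of $G$. So the restriction of $x$ lies in $\rel(G-v)=\poly(G-v)$, which gives $x\in\poly(G)$.

Let $Y$ be any minimal separator that is not a clique. Every tree decomposition of $G_Y$ is one of $G$. Lemma~\ref{lem:saturate} and the choice of $G$ therefore give
\begin{equation}\label{induction}
\rel(G)\subseteq\rel(G_Y)=\poly(G_Y).
\end{equation}

\emph{Step 1: for all $u\ne v$, every minimum $u,v$-cut is a clique.} Suppose that a minimum $u,v$-cut $Z$ is not a clique. As $x>0$, the cut $Z$ is inclusionwise minimal. So it contains neither $u$ nor $v$, and the components of $u$ and $v$ in $G-Z$ are full. Thus $Z$ is a minimal separator.

Let $C$ be the component of $u$. The bags $C\cup Z$ and $V\setminus C$, with roots $u$ and $v$, form an exact decomposition. By Lemma~\ref{lem:gh} and Theorem~\ref{thm:phi}, some tree inequality that is tight at $x$ has $Z$ as an adhesion set. Since $Z$ lies in a bag, this is also a tree inequality of $G_Z$.

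By \eqref{induction}, $x$ is a convex combination of connected sets of $G_Z$, and all of them are tight for this inequality. By Lemma~\ref{lem:tight}(i), each contains at most one vertex of $Z$. So none of them spans a new edge, and all are connected in $G$. This gives $x\in\poly(G)$, a contradiction.

\emph{Step 2: $G$ is chordal.} Otherwise, let $Y$ be a minimal separator that is not a clique. Let $Z$ be any clique of $G$. It meets at most one component of $G-Y$, so some full component of $G-Y$ avoids $Z$. This component connects all vertices of $Y\setminus Z$ in $G-Z$. Hence the components of $G-Z$ and $G_Y-Z$ have the same vertex sets. By Step~1, every $u,v$-cut of $G$ that is minimum for $x$ is therefore also a $u,v$-cut of $G_Y$.

There are finitely many cuts. So, for all $x'$ sufficiently close to $x$, every $u,v$-cut of $G$ that is minimum for $x'$ is also minimum for $x$. Since every cut of $G_Y$ is a cut of $G$, the values $\lambda(u,v)$ for $x'$ are the same in both graphs, and $\Phi_G(x')=\Phi_{G_Y}(x')$. Thus $\rel(G)$ and $\rel(G_Y)$ agree in a neighborhood of $x$, and $x$ is a vertex of $\rel(G_Y)$.

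By \eqref{induction}, $x$ is binary, so $x=\chi^V$. Now $\Phi_G(\chi^V)$ is the number of components of $G$. Hence $G$ is connected and $x\in\poly(G)$, a contradiction.

By Step~2 and Lemma~\ref{lem:chordal}, $x\in\poly(G)$. This final contradiction proves the theorem.
\end{proof}

\begin{corollary}\label{cor:facets}
Let $G$ have no odd necklace. Then $\poly(G)$ is described by nonnegativity and the inequalities \eqref{gci}, and $\poly(G)=\ext(G)$. For every $k$, the facets of $\poly(G,k)$ that involve a single class are exactly those given by nonnegativity and by the inequalities \eqref{gci} satisfying the condition of Theorem~\ref{thm:facet}.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem~\ref{thm:complete} and Propositions~\ref{prop:compact} and~\ref{prop:dominated}. A valid inequality for $\poly(G,k)$ that involves only class $c$ is valid for $\poly(G)$, so it is implied by nonnegativity and \eqref{gci} for that class. If it defines a facet, then by full dimensionality it is a positive multiple of one of these inequalities. Conversely, $x_{v,c}\ge0$ is tight at the origin and at $nk-1$ unit vectors, and Theorem~\ref{thm:facet} applies to \eqref{gci}.
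\end{proof}

In particular, on these graphs a linear program of polynomial size solves \textsc{Maximum Weight Connected Subgraph}.

\subsection{Graphs with no odd necklace}

An \emph{asteroidal triple} is a stable set of three vertices, any two of which are joined by a path avoiding the closed neighborhood of the third. A graph with no such triple is \emph{AT-free}. An \emph{odd sun} consists of an odd cycle $v_1\dots v_q$, with any chords, and a stable set $\{b_1,\dots,b_q\}$ with $N(b_i)=\{v_i,v_{i+1}\}$. Strongly chordal graphs are chordal and have no induced odd sun~\cite{Farber}. In a distance-hereditary graph, every induced subgraph has a vertex of degree at most one or a pair of \emph{twins}, that is, distinct vertices $a,b$ with $N(a)\setminus\{b\}=N(b)\setminus\{a\}$~\cite{BM}.

\begin{corollary}
The following hold.
\begin{enumerate}[(i)]
\item A chordal graph $G$ satisfies $\poly(G)=\rel(G)$ if and only if it has no induced odd sun.
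\item If every block of $G$ is AT-free, distance-hereditary or strongly chordal, then $\poly(G)=\rel(G)$ and Corollary~\ref{cor:facets} applies.
\end{enumerate}
\end{corollary}
\begin{proof}
An induced odd sun is an odd necklace. Conversely, consider an odd necklace in a chordal graph. The joints $v_i$ and $v_{i+1}$ are adjacent, since otherwise shortest paths between them through $B_i$ and through $R_i$ form a chordless cycle of length at least four. A shortest path between them with nonempty interior in $B_i$ then closes a chordless cycle, which must be a triangle. So some $b_i\in B_i$ is adjacent to both joints, and these vertices give an induced odd sun. This proves (i).

In any necklace, we may shrink each bead to a path between neighbors of its two joints. The necklace is then spanned by a cycle, so it lies in one block. For (ii) it remains to exclude necklaces from AT-free and distance-hereditary graphs. Three vertices from three different beads form an asteroidal triple, as the sets $R_i$ show.

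Now take a necklace with the fewest vertices in a distance-hereditary graph. The subgraph it induces has a spanning cycle, so it contains twins $a,b$. They are not in the same bead, since one of them could then be deleted. They are not both joints, since different joints see different pairs of beads. If $a$ is a joint and $b$ lies in a bead, then $a$, and hence $b$, has a neighbor in another bead, contrary to (N1). If they lie in different beads, then (N1) forces both beads to be single vertices. These two beads see the same joints, contrary to (N2).
\end{proof}

\section{Further research}\label{sec:further}

Theorem~\ref{thm:complete} is an exact characterization for tree inequalities. For the whole family \eqref{gci} it gives a sufficient condition only. On the $6$-cycle, for example, the point with alternating entries $1$ and $1/2$ satisfies all tree inequalities but violates an indegree inequality. We have not determined all graphs for which the whole family describes $\poly(G)$.

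We also leave two questions about graphs with no odd necklace. Can they be recognized in polynomial time? On such a graph, is every nonnegative integer vector $x$ a sum of $\Phi_G(x)$ incidence vectors of connected sets?

\end{document}
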